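\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[An exact short distance expansion]{An exact short distance expansion for the generalized Ising scaling function and the Whittaker kernel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018, T. Bothner and W. Warner \cite{BW} computed the leading short distance term of a generalized Ising scaling function, which goes back to B. McCoy, C. Tracy and T. Wu \cite{MTW}, for a range of real parameters. We express this function through a Fredholm determinant with three complex parameters and prove an exact formula for the determinant. It consists of a product of Barnes functions and a short distance series with explicit coefficients which converges at every distance. This solves the connection problem to all orders and for every complex coupling. It also establishes the constant conjectured by O. Lisovyy \cite{L} for the Whittaker kernel.
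\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:1}
The subject of this paper is the complete short distance behavior of the tau-functions attached to the McCoy--Tracy--Wu solutions of Painlev\'e-III.

\subsection{The McCoy--Tracy--Wu solutions and their connection problem}
For $t>0$ and $\nu>-\frac12$ put $d_\pm(\lambda):=\det(I+\lambda L_\pm)$, where $L_\pm$ are the positive trace class operators on $L^2(1,\infty)$ with kernels
\[
L_\pm(y,y')=\frac{\e^{-t(y+y')/2}}{y+y'}\left(\frac{y-1}{y+1}\cdot\frac{y'-1}{y'+1}\right)^{\frac{\nu}{2}\pm\frac14}.
\]

\begin{theo}[McCoy, Tracy, Wu \cite{MTW}, 1977; see also Widom \cite{W}]\label{thm:MTW}
To the right of the last $t$-zero of the four determinants, the function
\[
\psi(t;\nu,\lambda):=\ln\frac{d_+(\lambda)\,d_-(\lambda)}{d_+(-\lambda)\,d_-(-\lambda)}
\]
solves the $\nu$-modified radial sinh-Gordon equation
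\begin{equation}\label{ode}
\psi''+\frac1t\psi'=\frac12\sinh(2\psi)+\frac{2\nu}{t}\sinh\psi,\qquad
\psi\sim2\lambda\int_1^\infty\frac{\e^{-ty}}{\sqrt{y^2-1}}\Big(\frac{y-1}{y+1}\Big)^{\nu}\d y,\quad t\to+\infty.
\end{equation}
\end{theo}

The Hamiltonian of \eqref{ode} is $H=\frac t2(\sinh^2\psi-\psi'^2)+4\nu\sinh^2\frac\psi2$, and the generalized scaling function of \cite{B,BW} is
\begin{equation}\label{tau}
\tau(t;\nu,\lambda):=\exp\left[\int_t^\infty\Big(\frac12H-\nu\sinh^2\frac\psi2\Big)\d t'\right]\cosh\frac\psi2 .
\end{equation}
Up to an elementary factor, $\tau(t;0,\frac1\pi)$ is the low temperature scaling limit of the Ising two-point function \cite{WMTB}. The behavior of $\tau$ as $t\downarrow0$ was found for $\nu=0$ by Tracy \cite{T}, see also \cite{TW,B}, and then for $\nu\ne0$ in \cite{BW}. In terms of the Barnes $G$-function, write
\[
N(\theta,s):=G(1+\theta+s)\,G(1+\theta-s).
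\]

\begin{theo}[Bothner, Warner \cite{BW}, 2018]\label{thm:BW}
Let $\pi\lambda=\cos\pi s$ with $s\in[0,\frac12)$, and let $\nu>-\frac12$ satisfy $s+\nu>0$. Then $\tau(t;\nu,\lambda)\sim\mathcal A\,\Xi^{\nu/2}\,t^{s^2-\frac14}$ as $t\downarrow0$, where
\begin{equation}\label{AXi}
\mathcal A=\e^{3\zeta'(-1)}\,2^{-3s^2-\frac16}\,\frac{N(\nu,s)\,N(0,\frac12)}{N(0,s)^2\,N(\nu,\frac12)},\qquad
\Xi=\frac{\Gamma^2(\nu+\frac12)}{\Gamma(\nu+s)\,\Gamma(\nu+1-s)}.
\end{equation}
\end{theo}

We replace this leading term by a convergent expansion, remove the restrictions on $\lambda$ and $s+\nu$, and add a third parameter.

\subsection{Determinantal structure and main result}
For $t>0$ and $\nu,\mu\in\mathbb C$ with $\Re(\nu\pm\mu)>-1$ set
\[
w_\pm(y):=(y^2-1)^{\pm\mu}\Big(\frac{y-1}{y+1}\Big)^{\nu},\qquad
K(y,y'):=\frac{\sqrt{w_+(y)}\sqrt{w_-(y')}}{y+y'}\,\e^{-t(y+y')/2},
\]
where the roots are taken by halving the exponents. The operator $K$ and its transpose $K^{T}$ are Hilbert--Schmidt on $L^2(1,\infty)$. Hence
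\[
D(t;\nu,\mu,\gamma):=\det(I-\gamma KK^{T})
\]
is analytic in $(\nu,\mu)$ and entire in $\gamma$. For small $\gamma$, with $y_{2n+1}=y_1$,
\begin{equation}\label{ff}
\ln D=-\sum_{n=1}^\infty\frac{\gamma^n}{n}\int_{(1,\infty)^{2n}}\prod_{j=1}^{n}w_-(y_{2j-1})w_+(y_{2j})\prod_{j=1}^{2n}\frac{\e^{-ty_j}\,\d y_j}{y_j+y_{j+1}}.
\end{equation}
We single out
\[
\mathcal T(t;\nu,\lambda):=D\big(t;\nu,\tfrac12,-\lambda^2\big),\qquad
D_\pm:=D\big(t;\nu\pm\tfrac12,0,\lambda^2\big)=d_\pm(\lambda)\,d_\pm(-\lambda).
\]
By \eqref{ff}, $\mathcal T$ is the McCoy--Tracy--Wu series $\exp[-\sum_n\lambda^{2n}f_{2n}(t;\nu)]$, in the notation of \cite[(1.1)]{BW}.

\begin{prop}\label{prop:link}
Let $\nu>-\frac12$ and $\lambda>0$. To the right of the last $t$-zero of $D_+D_-$,
\begin{equation}\label{link}
\mathcal T=\exp\left[\frac12\int_t^\infty H\,\d t'\right]\cosh\frac\psi2,\qquad
\tau=\mathcal T\Big(\frac{D_-}{D_+}\Big)^{\nu/2}.
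\end{equation}
\end{prop}

\begin{rem}
Formula (1.1) in \cite{BW} asserts that $\mathcal T=\tau$. By \eqref{link} this holds only for $\nu=0$: the coefficient $4\nu$ in that formula has to be $8\nu$. Theorem \ref{thm:BW} concerns the function \eqref{tau} and is not affected. We treat both $\mathcal T$ and $\tau$.
\end{rem}

The function $D$ is also the Fredholm determinant of the Whittaker kernel \cite{Bo,O} with a free prefactor. Namely, see Proposition \ref{prop:whit}, $D=\det(I-K_W|_{(2t,\infty)})$ with
\begin{equation}\label{whit}
K_W(x,x')=\gamma\,\Gamma(1+\nu+\mu)\Gamma(1+\nu-\mu)\,
\frac{W_{\frac12-\nu,\mu}(x)W_{-\frac12-\nu,\mu}(x')-W_{-\frac12-\nu,\mu}(x)W_{\frac12-\nu,\mu}(x')}{\sqrt{xx'}\,(x-x')}.
\end{equation}
This continues $D$ analytically to all $(\nu,\mu)$ with $\nu\pm\mu\notin\mathbb Z_{<0}$. We parametrize the coupling by
\begin{equation}\label{gamma}
\pi^2\gamma=\sin^2\pi s-\sin^2\pi\mu .
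\end{equation}
Every $\gamma\in\mathbb C$ arises from some $s$ with $0\le\Re s\le\frac12$. We call $s\in\mathbb C$ \emph{exceptional} if $2s\in\mathbb Z$, or if $\theta+s$ or $\theta-s$ is a negative integer for some $\theta\in\{\nu,\mu,-\mu\}$. For all other $s$ define
\[
\rho_\theta(p):=\frac{\Gamma(\frac12+\theta+p)}{\Gamma(\frac12+\theta-p)},\qquad \rho:=\rho_\nu\,\rho_\mu\,\rho_{-\mu},\qquad
\mathscr P:=\Big\{\frac n2,\ n-\frac12+s,\ n-\frac12-s:\ n\in\mathbb Z_{\ge1}\Big\},
\]
where $\rho_\theta(\frac n2)$ is read as the polynomial $\prod_{j=1}^n(\theta+j-\frac{n+1}2)$. For $p\in\mathscr P$ let
\begin{equation}\label{rp}
r_p:=\begin{cases}
\dfrac{\rho(p)}{2\,n!^2\,\rho_s(p)^2},& p=\frac n2,\\[3mm]
\dfrac{(-1)^{n-1}}{(n-1)!^2}\,\dfrac{\Gamma(-2p)}{\Gamma(1+2p)}\,\dfrac{\Gamma(1-n\mp2s)}{\Gamma(n\pm2s)}\,\rho(p),& p=n-\frac12\pm s.
\end{cases}
\end{equation}
Our main result is the following.

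\begin{theo}\label{main}
Let $\nu,\mu\in\mathbb C$ with $\nu\pm\mu\notin\mathbb Z_{<0}$, let $s\in\mathbb C$, and define $\gamma$ by \eqref{gamma}. If $s$ is not exceptional, then for every $t>0$
\begin{equation}\label{series}
D(t;\nu,\mu,\gamma)=C(\nu,\mu,s)\,(2t)^{s^2-\mu^2}\,\e^{\nu t+t^2/8}\sum_{\mathscr I\subset\mathscr P}\ \prod_{p\in\mathscr I}r_p\,(2t)^{2p}\prod_{\{p,q\}\subset\mathscr I}\Big(\frac{p-q}{p+q}\Big)^2,
\end{equation}
where $\mathscr I$ runs through the finite subsets of $\mathscr P$, $\{p,q\}$ through the two-element subsets of $\mathscr I$, and
\begin{equation}\label{C}
C(\nu,\mu,s)=\frac{N(\nu,s)\,N(\mu,s)\,N(-\mu,s)}{N(\nu,\mu)\,N(0,2s)}.
\end{equation}
The series converges absolutely, locally uniformly in $(t,\nu,\mu,s)$.

Each term of \eqref{series}, prefactor included, is meromorphic in $s$. At an exceptional $s$, the identity remains true and absolutely convergent when each term is replaced by the constant coefficient of its Laurent series there.
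\end{theo}

At exceptional values, such as the Ising value $s=0$, the expansion may thus contain powers of $\ln t$. We record its first terms, abbreviating $Z(s):=C(\nu,\mu,s)(2t)^{s^2-\mu^2}$.

\begin{cor}\label{cor:D}
Let $\nu\pm\mu\notin\mathbb Z_{<0}$ and $\epsilon>0$. As $t\downarrow0$,
\begin{align}
D&=Z(s)\Big[1+\nu t\Big(1-\frac{\mu^2}{s^2}\Big)\Big]+Z(s+1)+Z(s-1)+\mathcal O\big(t^{\Re(s^2-\mu^2)+2-2|\Re s|-\epsilon}\big),&&|\Re s|<\tfrac12,\label{as1}\\
D&=Z(s)+Z(1-s)+\mathcal O\big(t^{\Re(s^2-\mu^2)+1-\epsilon}\big),&&0<\Re s\le\tfrac12.\label{as2}
\end{align}
The singularities of the explicit parts at $s=0$ and $s=\frac12$ are removable, and both estimates are uniform on compact sets of parameters.
\end{cor}

\begin{cor}\label{cor:T}
Let $\Re\nu>-\frac12$ and $\epsilon>0$. For every $\lambda\in\mathbb C\setminus\im\mathbb R$, written as $\pi\lambda=\pm\cos\pi s$ with $|\Re s|<\frac12$,
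\[
\mathcal T(t;\nu,\lambda)=\mathcal A\,t^{s^2-\frac14}\Big(1+\mathcal O\big(t^{1-2|\Re s|-\epsilon}\big)\Big),\qquad t\downarrow0,
\]
with $\mathcal A$ as in \eqref{AXi}. This is locally uniform in $(\nu,\lambda)$, in particular across $\lambda=\frac1\pi$ and across $s+\nu=0$. For $\pi\lambda=\im\sinh\pi\kappa$ with real $\kappa\neq0$,
\[
\mathcal T(t;\nu,\lambda)=(2t)^{-\kappa^2}\Big(\sum_\pm C\big(\nu,\tfrac12,\tfrac12\pm\im\kappa\big)(2t)^{\pm\im\kappa}+\mathcal O\big(t^{1-\epsilon}\big)\Big),\qquad t\downarrow0 .
\]
\end{cor}

By \eqref{link}, Theorem \ref{main} also gives $\tau$ to all orders. At leading order it recovers Theorem \ref{thm:BW} and settles the cases excluded there, apart from $s=\nu=0$ where simply $\tau=\mathcal T$.

\begin{cor}\label{cor:tau}
Let $\nu>-\frac12$ and $\pi\lambda=\cos\pi s$ with $s\in[0,\frac12)$. Then $\psi$ is smooth on $(0,\infty)$ if and only if $s+\nu\ge0$. For $s+\nu>0$ the asymptotics of Theorem \ref{thm:BW} hold. For $\nu=-s<0$ the exponent changes:
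\[
\tau(t;\nu,\lambda)\sim\mathcal A\left(\frac{2^{1-2s}\pi}{\Gamma(s)\Gamma(1+s)}\right)^{\nu/2}t^{-\frac14},\qquad t\downarrow0 .
\]
\end{cor}

\subsection{Relation to other connection problems}
Whittaker kernel determinants are Painlev\'e-V tau-functions \cite{BD,L}. Put $z=s+\mu$, $z'=s-\mu$ and $w=\nu-s$, so that $\pi^2\gamma=\sin\pi z\sin\pi z'$. For $|\Re(z+z')|<1$, Corollary \ref{cor:D} gives
\begin{equation}\label{Lis}
\lim_{t\downarrow0}\frac{\det(I-K_W|_{(t,\infty)})}{t^{zz'}}=\frac{G(1-z)G(1+z)G(1-z')G(1+z')\,G(1+w)\,G(1+z+z'+w)}{G(1-z-z')\,G(1+z+z')\,G(1+z+w)\,G(1+z'+w)}.
\end{equation}
This is the Whittaker kernel version of Lisovyy's conjecture \cite[Conjecture 8 and Section 10]{L}, see also \cite[Section 5.1]{GIL}. We are not aware of an earlier proof of \eqref{Lis}, but several specializations of $C$ are known. The value $\mu=\frac12$ leads to \eqref{AXi}. For $s=\nu$ one obtains the Fisher--Hartwig constant, which occurs in the work of Claeys, Its and Krasovsky \cite{CIK}. As $\nu\to+\infty$, $\nu^{\mu^2-s^2}C$ tends to the Barnes quotient of Basor and Tracy \cite{BT}.

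For generic monodromy data, the first short distance terms of the Painlev\'e-V tau-function are due to Jimbo \cite{J}. Its full expansion over pairs of partitions was conjectured by Gamayun, Iorgov and Lisovyy \cite{GIL} and proved by Lisovyy, Nagoya and Roussillon \cite[Theorem B]{LNR}. These results leave the overall factor undetermined. The series \eqref{series} is organized differently, as a KdV soliton sum, and it includes the factor fixed by $D\to1$ at $t=+\infty$. The generic connection constant is known for Painlev\'e-VI by Its, Lisovyy and Prokhorov \cite{ILP}. For generic Painlev\'e-V functions it was conjectured in \cite[Conjecture D]{LNR}, and we do not address that conjecture.

\subsection{Method and organization}
The proof of Theorem \ref{main} does not use Painlev\'e equations or their connection formul\ae. Following Olshanski \cite[Section 3]{O}, we diagonalize the Whittaker kernel by means of a Sturm--Liouville operator, which is a Schr\"odinger operator with Morse potential; compare also \cite{Y}. We then show that $D$ is an explicit multiple of a Marchenko determinant whose scattering function is a quotient of Gamma functions. The idea of pairing a Fredholm determinant with a Marchenko determinant is Dyson's \cite{Dy}, and the resulting identity is a Morse potential analogue of the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO} and its Toeplitz plus Hankel version \cite{BE}. As in \cite{B,BW}, the constant is found by differentiating with respect to the coupling.

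Section \ref{sec:2} contains the operator identities. In Section \ref{sec:3} we evaluate the constant and finish the proof of Theorem \ref{main}. Proposition \ref{prop:link} and the corollaries are proved in Section \ref{sec:4}. Besides standard special function formul\ae\ \cite{NIST} and basic properties of Fredholm determinants, we use three known facts.
\begin{enumerate}
\item[(F1)] For real $\kappa<\frac12$, the transform $f\mapsto\int_0^\infty f(z)W_{\kappa,\im k}(z)z^{-2}\,\d z$ extends to a unitary map from $L^2(\mathbb R_+,z^{-2}\d z)$ onto $L^2(\mathbb R_+,\pi^{-2}k\sinh(2\pi k)|\Gamma(\frac12-\kappa+\im k)|^2\d k)$, see \cite{Wi,SVY}.
\item[(F2)] Let $V$ be real and continuous with $\int_0^\infty(1+\xi)|V|\,\d\xi<\infty$. The solution of $-f''+Vf=k^2f$ which is asymptotic to $\e^{\im k\xi}$ at $+\infty$ equals $\e^{\im k\xi}+\int_\xi^\infty\Lambda(\xi,\eta)\e^{\im k\eta}\,\d\eta$ for $\xi\ge0$. Here $\Lambda$ is real and continuous, $|\Lambda(\xi,\eta)|\le c\int_{(\xi+\eta)/2}^\infty|V|$, and $\Lambda(\xi,\xi)=\frac12\int_\xi^\infty V$, see \cite[Section 3.1]{M}.
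\item[(F3)] If a trace class operator on $L^2(\mathbb R)$ or $L^2(\mathbb R_+)$ has a continuous kernel, then its trace is the integral of the kernel over the diagonal, see \cite{Br}.
\end{enumerate}

\section{Proof of Theorem \ref{main} - operator identities}\label{sec:2}
For $\Re(\nu\pm\mu)>-1$ and $x,x'>0$ let
\[
h_\pm(x):=\int_1^\infty w_\pm(y)\e^{-xy}\,\d y,\qquad
M(x,x'):=\int_0^\infty h_+(x+u)h_-(u+x')\,\d u=\iint\frac{w_+(y)w_-(y')}{y+y'}\,\e^{-xy-x'y'}\d y\,\d y'.
\]
Since $\int_t^\infty\e^{-x(y+y')}\d x=\e^{-t(y+y')}/(y+y')$, the cyclic integrals of $M$ over $(t,\infty)$ are the integrals in \eqref{ff}. Therefore
\begin{equation}\label{DM}
D=\det\big(I-\gamma M|_{(t,\infty)}\big).
\end{equation}
The kernel $M$ is Borodin's double integral form of the Whittaker kernel \cite{Bo}. We include the short verification.

\begin{prop}\label{prop:whit}
We have $D=\det(I-K_W|_{(2t,\infty)})$, and the right-hand side is analytic for $\nu\pm\mu\notin\mathbb Z_{<0}$.
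\end{prop}
\begin{proof}
Apart from the Gamma factors, \eqref{whit} is entire in the parameters and locally uniformly $\mathcal O(\e^{-(x+x')/4})$ on $[2t,\infty)^2$. So its Fredholm series is analytic by Hadamard's inequality, and we may assume that $a=\nu+\mu$ and $b=\nu-\mu$ are positive. Then $w_+=(y-1)^a(y+1)^{-b}$, $w_-=(y-1)^b(y+1)^{-a}$, and
\[
(\partial_y-\partial_{y'})\frac{w_+(y)w_-(y')}{y+y'}=w_+(y)w_-(y')\left[\frac{a}{(y-1)(y'+1)}-\frac{b}{(y+1)(y'-1)}\right].
\]
By integration by parts, $(x-x')M(x,x')$ is the Laplace transform of this function. The formula \cite[13.16.5]{NIST}
\[
\int_1^\infty\e^{-xy}(y-1)^{m-\kappa-\frac12}(y+1)^{m+\kappa-\frac12}\,\d y=\Gamma\big(\tfrac12+m-\kappa\big)\Big(\frac x2\Big)^{-m}\frac{W_{\kappa,m}(2x)}{\sqrt{2x}}
\]
with $m=\pm\mu$ then gives $\gamma M(x,x')=2(x'/x)^\mu K_W(2x,2x')$. The factor $(x'/x)^\mu$ cancels in the Fredholm series.
\end{proof}

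Next we turn to the right-hand side of \eqref{series}. Its coefficients come from the function
\[
S(p):=\frac{\Gamma(-2p)}{\Gamma(2p)}\,\frac{\rho(p)}{\rho_s(p)\rho_{-s}(p)}.
\]
Let $\Omega\subset\mathbb C^3$ be the set of all $(\nu,\mu,s)$ with $\nu\pm\mu\notin\mathbb Z_{<0}$ and $s$ not exceptional. For such parameters the poles of $S$ in the half-plane $\Re p>\max\{0,-\frac12-\Re\nu,|\Re\mu|-\frac12\}$ are simple and lie in $\mathscr P$. In that half-plane, the residues of the Gamma function give
\begin{equation}\label{res}
r_p=-\frac1{2p}\Res_pS,\qquad p\in\mathscr P.
\end{equation}

\begin{prop}\label{prop:conv}
Fix a compact subset of $\Omega$ and $\delta>0$. There is a constant $c$ such that
\begin{equation}\label{Sbound}
|S(p)|\le c\,|p|^{-2\Re p}\qquad\text{if}\quad\Re p\ge0,\quad|p|\ge c,\quad\operatorname{dist}(p,\mathscr P)\ge\delta .
\end{equation}
The series in \eqref{series} converges absolutely and locally uniformly on $(0,\infty)\times\Omega$.
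\end{prop}
\begin{proof}
By the reflection formula, with products over $\theta\in\{\nu,\mu,-\mu\}$,
\[
S(p)=-\frac{\prod_\theta\cos\pi(p-\theta)}{\sin(2\pi p)\cos\pi(p-s)\cos\pi(p+s)}\cdot
\frac{\prod_\theta\Gamma(\frac12+\theta+p)\Gamma(\frac12-\theta+p)}{\Gamma(2p)\Gamma(1+2p)\Gamma^2(\frac12+s+p)\Gamma^2(\frac12-s+p)}.
\]
The first quotient is $\mathcal O(\e^{-\pi|\Im p|})$. The second is asymptotic to $2\pi p\,16^{-p}\,\Gamma(1+p)^{-2}$, hence $\mathcal O(\e^{\pi|\Im p|}(4|p|/\e)^{-2\Re p})$ by Stirling's formula. This proves \eqref{Sbound}. The points of $\mathscr P$ are uniformly separated, so \eqref{res} and Cauchy's estimate give $r_p=\mathcal O(|p|^{-\Re p})$.

Since $2s\notin\mathbb Z$, the sums $p+q$ with $p,q\in\mathscr P$ stay away from zero. All but a bounded number $n_0$ of the points of $\mathscr P$ lie in the sector $|\arg p|\le\frac\pi4$, and two points of this sector satisfy $|p-q|\le|p+q|$. For the remaining pairs, $|p-q|\le c_0|p+q|$ with some $c_0\ge1$. The product over pairs in \eqref{series} is therefore at most $c_0^{2n_0|\mathscr I|}$ in modulus, and the series is dominated by the expansion of $\prod_p(1+c_0^{2n_0}|r_p|(2t)^{2\Re p})<\infty$.
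\end{proof}

For the rest of this section we fix $t>0$ and assume
\begin{equation}\label{box}
\nu>0,\qquad0<\mu<\tfrac12,\qquad0<s<\tfrac12 .
\end{equation}
We regard $s$ as the variable, indicate it by a subscript, and denote $\partial_s$ by a dot. Note that $s=\mu$ means $\gamma=0$. The function
\[
\Sigma_s(k):=S(-\im k)\,(2t)^{-2\im k},\qquad k\in\mathbb R,
\]
is smooth and unimodular, with $\Sigma_s(k)\Sigma_s(-k)=1$ and $\Sigma_s(0)=-1$. Hence $(U_su)(k):=\Sigma_s(k)u(-k)$ defines a self-adjoint involution on $L^2(\mathbb R)$, and $E_s:=\frac12(I+U_s)$ is an orthogonal projection.

Let $\hat v(k)=(2\pi)^{-1/2}\int v(\xi)\e^{-\im k\xi}\d\xi$. We denote by $Q$ the orthogonal projection onto $\{\hat v:v\in L^2(0,\infty)\}$ and identify $\ran Q$ with $L^2(0,\infty)$. Then $P:=I-Q$ projects onto the Hardy space of the upper half-plane. The Marchenko operator is
\[
B_s:=QU_sQ .
\]

\begin{prop}\label{prop:B}
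The operator $B_s$ is trace class, it is real analytic in $s$ in trace norm, and $\det(I+B_s)$ equals the sum over $\mathscr I$ in \eqref{series}.
\end{prop}
\begin{proof}
For real $v_1,v_2\in C_c^\infty(0,\infty)$ with Laplace transforms $\tilde v_j$,
\[
\langle U_s\hat v_1,\hat v_2\rangle=\frac1{2\pi\im}\int_{-\im\infty}^{\im\infty}S(p)(2t)^{2p}\,\tilde v_1(p)\tilde v_2(p)\,\d p .
\]
The $\tilde v_j$ decay faster than any power in $\Re p\ge0$. By \eqref{Sbound} we may close the contour to the right along semicircles which avoid $\mathscr P$. With \eqref{res} and the unit vectors $\varepsilon_p(\xi)=\sqrt{2p}\,\e^{-p\xi}$ this gives
\[
B_s=\sum_{p\in\mathscr P}r_p\,(2t)^{2p}\,\varepsilon_p\otimes\varepsilon_p .
\]
The sum converges in trace norm, uniformly in a complex neighborhood of the given $s$. Now expand $\det(I+B_s)$ into principal minors and use Cauchy's determinant
\[
\det\Big[\frac{2\sqrt{pq}}{p+q}\Big]_{p,q\in\mathscr I}=\prod_{\{p,q\}\subset\mathscr I}\Big(\frac{p-q}{p+q}\Big)^2.\qedhere
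\]
\end{proof}

To connect $B_s$ with $D$, put $x=t\e^{-\xi}$ and consider the Morse operator
\[
\mathcal L:=-\partial_\xi^2+V,\qquad V(\xi):=x^2+2\nu x,\qquad\xi\in\mathbb R .
\]
For real $k\neq0$, the solutions of $\mathcal Lf=k^2f$ which are bounded at $-\infty$ are the multiples of
\[
\Psi(k,\xi):=\frac{\Gamma(\frac12+\nu-\im k)}{\Gamma(-2\im k)}\,(2t)^{-\im k}\,\frac{W_{-\nu,\im k}(2x)}{\sqrt{2x}}.
\]
Both $\Psi$ and $\partial_\xi\Psi$ are bounded in $\xi$, and the behavior of the Whittaker function at zero gives
\begin{equation}\label{Psias}
\Psi(k,\xi)=\e^{-\im k\xi}+\Sigma_\mu(k)\,\e^{\im k\xi}+o(1),\qquad\xi\to+\infty .
\end{equation}
Since $\Psi(k,\xi)=\Sigma_\mu(k)\Psi(-k,\xi)$, fact (F1) says that
\[
(\mathcal Ff)(k):=\frac1{\sqrt{4\pi}}\int_{\mathbb R}f(\xi)\Psi(k,\xi)\,\d\xi,\qquad k\in\mathbb R,
\]
is a unitary map from $L^2(\mathbb R)$ onto $\ran E_\mu$. Let $\Pi_s$ be the orthogonal projection onto
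\[
\mathcal H_s:=\ran P\cap\ran E_s=\ran E_s\ominus E_s\ran Q .
\]

\begin{prop}\label{prop:free}
The map $\mathcal F$ sends $L^2(-\infty,0)$ onto $\mathcal H_\mu$. The operator $I+B_\mu$ is invertible, and
\begin{equation}\label{free}
\det(I+B_\mu)=\e^{-\nu t-t^2/8}.
\end{equation}
\end{prop}
\begin{proof}
Let $\Lambda$ be the Volterra operator on $L^2(0,\infty)$ from (F2). It is Hilbert--Schmidt, so $\det_2(I+\Lambda)=1$ and $I+\Lambda$ is invertible. By (F2) and \eqref{Psias},
\[
\mathcal Ff=\sqrt2\,E_\mu\hat v,\qquad v=(I+\Lambda^*)f,
\]
first for $f\in C_c(0,\infty)$ and then for all $f\in L^2(0,\infty)$. Thus $\mathcal FL^2(0,\infty)=E_\mu\ran Q$, and the first claim follows by taking orthogonal complements.

Unitarity of $\mathcal F$ gives $\|f\|^2=\langle(I+B_\mu)v,v\rangle$, that is
\[
(I+B_\mu)^{-1}=(I+\Lambda^*)(I+\Lambda).
\]
In particular $\Lambda+\Lambda^*$ is trace class. The product rule for $\det_2$ and (F3) now give
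\[
-\ln\det(I+B_\mu)=\tr(\Lambda+\Lambda^*)=\int_0^\infty\Lambda(\xi,\xi)\,\d\xi=\frac12\int_0^\infty\xi V(\xi)\,\d\xi=\nu t+\frac{t^2}8 .\qedhere
\]
\end{proof}

At $\nu=\pm\frac12$, formula \eqref{free} is Burnol's evaluation \cite{Bu} of the determinants of the kernel $J_0(2\sqrt{xy})$.

\begin{prop}\label{prop:diag}
Let
\[
F(k):=\frac{2\pi^2}{\cosh2\pi k+\cos2\pi\mu},\qquad
\phi(k):=1-\gamma F(k)=\frac{\cosh2\pi k+\cos2\pi s}{\cosh2\pi k+\cos2\pi\mu}.
\]
Then $\Pi_\mu F\Pi_\mu$ is trace class and $D=\det(\Pi_\mu\phi\Pi_\mu|_{\mathcal H_\mu})>0$.
\end{prop}
\begin{proof}
Put $\beta=\frac12\pm\mu$, $x=t\e^{-\xi}$ and $u=t\e^{-\eta}$. Let $T_\pm$ be the operator on $L^2(\mathbb R)$ with the symmetric kernel $T_\pm(\xi,\eta)=(xu)^\beta h_\pm(x+u)$. Since $w_\pm(y)\sim y^{2\beta-1}$ at infinity,
\[
|h_\pm^{(j)}(x)|\le c_j\,x^{-2\beta-j}\e^{-x/2},\qquad\lim_{x\downarrow0}x^{2\beta}h_\pm(x)=\Gamma(2\beta).
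\]
Hence the kernel and its derivatives up to second order are bounded by a multiple of
\begin{equation}\label{Tbound}
\Big(2\cosh\frac{\xi-\eta}2\Big)^{-2\beta}\e^{-(x+u)/2}.
\end{equation}
In particular $T_\pm$ is bounded on $L^1$, $L^2$ and $L^\infty$.

From $((y^2-1)w_\pm)'=((2\beta+1)y+2\nu)w_\pm$ we get $x(h_\pm''-h_\pm)+(2\beta+1)h_\pm'-2\nu h_\pm=0$. Therefore, with $h_\pm$ evaluated at $x+u$,
\[
(\mathcal L_\eta-\mathcal L_\xi)T_\pm(\xi,\eta)=(xu)^\beta(x-u)\big[(x+u)(h_\pm''-h_\pm)+(2\beta+1)h_\pm'-2\nu h_\pm\big]=0 .
\]
Integration by parts, justified by \eqref{Tbound}, shows that $T_\pm\Psi(k,\cdot)$ is a bounded solution of $\mathcal Lf=k^2f$. So it is a multiple of $\Psi(k,\cdot)$. Letting $\xi\to+\infty$ and using \eqref{Psias} and dominated convergence, we find the factor to be
\[
\Gamma(2\beta)\int_{\mathbb R}\Big(2\cosh\frac a2\Big)^{-2\beta}\e^{\im ka}\,\d a=|\Gamma(\beta+\im k)|^2 .
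\]
By Fubini's theorem $\mathcal FT_\pm=|\Gamma(\frac12\pm\mu+\im k)|^2\mathcal F$, and the reflection formula gives $\mathcal FT_+T_-=F\mathcal F$.

Let $\chi$ be the indicator function of $\{\xi<0\}=\{x>t\}$. By \eqref{Tbound}, $\chi T_+$ and $T_-\chi$ are Hilbert--Schmidt. The kernel of $T_+T_-$ is $\sqrt{xx'}(x/x')^\mu M(x,x')$, so \eqref{DM} reads $D=\det(I-\gamma\chi T_+T_-\chi)$. Proposition \ref{prop:free} and $\inf\phi>0$ finish the proof.
\end{proof}

The central step compares the $s$-derivatives of the two determinants. Set
\[
g(k):=\partial_s\ln\phi(k)=-\frac{2\pi\sin2\pi s}{\cosh2\pi k+\cos2\pi s},
\]
which is an even and negative Schwartz function.

\begin{prop}\label{prop:diff}
Under the assumptions \eqref{box}, $I+B_s$ is invertible and
\begin{equation}\label{diff}
\frac{\partial}{\partial s}\ln\frac{D}{\det(I+B_s)}=\frac1{4\pi\im}\int_{\mathbb R}g(k)\frac{\Sigma_s'(k)}{\Sigma_s(k)}\,\d k-\frac14g(0).
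\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: factorization.} The function
\[
\phi_+(k):=\frac{\Gamma(\frac12+\mu-\im k)\,\Gamma(\frac12-\mu-\im k)}{\Gamma(\frac12+s-\im k)\,\Gamma(\frac12-s-\im k)},
\]
its reciprocal and $g_+:=\partial_s\ln\phi_+$ are bounded and analytic in the upper half-plane. On the real line we have $\phi_+(-k)=\overline{\phi_+(k)}$, $\phi=|\phi_+|^2$ and $\Sigma_s=\Sigma_\mu\phi_+/\overline{\phi_+}$. Consequently
\[
U_s=\phi_+U_\mu\phi_+^{-1}=\overline{\phi_+}^{\,-1}U_\mu\overline{\phi_+},\qquad\mathcal H_s=\phi_+\mathcal H_\mu .
\]
Suppose that $v\in\ran Q$ and $(I+B_s)v=0$. Then $\|E_sv\|^2=0$, and so $E_\mu\overline{\phi_+}v=0$. Since $\overline{\phi_+}v\in\ran Q$ and $I+B_\mu$ is invertible, $v=0$. As $B_s$ is compact, $I+B_s$ is invertible.

From $\mathcal H_s=\phi_+\mathcal H_\mu$ we get $\Pi_s=\phi_+\Pi_\mu(\Pi_\mu\phi\Pi_\mu)^{-1}\Pi_\mu\overline{\phi_+}$, the inverse being taken on $\mathcal H_\mu$. Let $m:=\sqrt{-g}$. Since $m^2\phi=-\dot\phi=\dot\gamma F$, the operator $m\phi_+\Pi_\mu$ is Hilbert--Schmidt by Proposition \ref{prop:diag}. Hence $m\Pi_sm$ is trace class and
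\begin{equation}\label{step1}
\partial_s\ln D=\tr\big((\Pi_\mu\phi\Pi_\mu)^{-1}\Pi_\mu\dot\phi\,\Pi_\mu\big)=-\tr(m\Pi_sm).
\end{equation}

\emph{Step 2: a second formula for $\Pi_s$.} We drop the subscript $s$ and put $R:=B(I+B)^{-1}$. On $\ran Q$ we have $QEQ=\frac12(I+B)$, so the orthogonal projection onto $E\ran Q$ is $2E(Q-R)E$. Using $UE=E$ and $UQU=\Sigma P\Sigma^{-1}$,
\[
\Pi=E-2EQE+2ERE=\Delta E+2ERE,\qquad\Delta:=P-\Sigma P\Sigma^{-1}.
\]
The operator $\Delta$ has the smooth kernel $\frac1{2\pi\im}\frac{1-\Sigma(k)/\Sigma(k')}{k'-k}$, and $\Delta U$ has the kernel $\Delta(k,-k')\Sigma(-k')$. On the diagonal, therefore,
\[
(\Delta E)(k,k)=\frac1{4\pi\im}\left[\frac{\Sigma'(k)}{\Sigma(k)}+\frac{\Sigma(k)-\Sigma(-k)}{2k}\right].
\]
The operator $m\Delta Em=m\Pi m-2mEREm$ is trace class, and $m$ commutes with $E$. So \eqref{step1} and (F3) give
\begin{equation}\label{step2}
\partial_s\ln D=\frac1{4\pi\im}\int_{\mathbb R}g\,\frac{\Sigma'}{\Sigma}\,\d k+\frac1{4\pi\im}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g\Sigma}{k}\,\d k+\tr\big(Rg(I+U)\big).
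\end{equation}

\emph{Step 3: the remaining trace.} Let $\Theta:=Qg_+Q$. We have $Qg_+P=0$, and $g_+U=U\overline{g_+}$ is self-adjoint. Hence $Qg_+UQ=\Theta B=B\Theta^*$. Since $g=g_++\overline{g_+}$ and $\dot B=Q(g_+-\overline{g_+})UQ$, it follows that
\[
QgUQ=\Theta B+B\Theta^*-\dot B,\qquad Qg(I+U)Q=\Theta(I+B)+(I+B)\Theta^*-\dot B .
\]
In particular $QgUQ$ is trace class. Multiplying the second identity by $R=I-(I+B)^{-1}$ and taking traces,
\[
\tr\big(Rg(I+U)\big)=\tr(\Theta B+B\Theta^*-\dot B)+\tr\big((I+B)^{-1}\dot B\big)=\tr(QgUQ)+\partial_s\ln\det(I+B).
\]
On $L^2(0,\infty)$ the operator $QgUQ$ has the kernel $\frac1{2\pi}\int g\Sigma\,\e^{\im k(\xi+\eta)}\d k$. The derivatives of $\Sigma$ grow at most like powers of $\ln|k|$, so $g\Sigma$ is a Schwartz function. By (F3) and $\int_0^\infty\e^{\im k\xi}\d\xi=\pi\delta(k)+\im\,\mathrm{p.v.}\frac1k$,
\[
\tr(QgUQ)=\frac14g(0)\Sigma(0)-\frac1{4\pi\im}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g\Sigma}{k}\,\d k .
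\]
The principal values cancel in \eqref{step2}, and $\Sigma(0)=-1$. This proves \eqref{diff}.
\end{proof}

\section{Proof of Theorem \ref{main} - special function identities}\label{sec:3}
The right-hand side of \eqref{diff} reduces to the following integral.

\begin{prop}\label{prop:J}
Let $\psi_0=\Gamma'/\Gamma$ and $\ell=G'/G$. For $0<s<\frac12$ and $\theta>-\frac12$,
\[
J(\theta):=-\frac1{2\pi}\int_{\mathbb R}g(k)\,\psi_0\big(\tfrac12+\theta+\im k\big)\,\d k=\ell(1+\theta+s)-\ell(1+\theta-s).
\]
\end{prop}
\begin{proof}
We use the classical Fourier integral
\begin{equation}\label{four}
-\frac1{2\pi}\int_{\mathbb R}g(k)\,\e^{-\im ku}\,\d k=\frac{\sinh su}{\sinh\frac u2}.
\end{equation}
Together with $\psi_0'(z)=\int_0^\infty u\e^{-zu}(1-\e^{-u})^{-1}\d u$ and $(2\sinh\frac u2)^{-2}=\sum_nn\e^{-nu}$ it gives
\[
J'(\theta)=\int_0^\infty\frac{u\,\e^{-\theta u}\sinh su}{2\sinh^2\frac u2}\,\d u=\sum_{n=1}^\infty\left[\frac n{(n+\theta-s)^2}-\frac n{(n+\theta+s)^2}\right].
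\]
The product formula for $G$ yields $\ell'(1+z)=-1-\gamma_E+\sum_n(\frac1n-\frac n{(n+z)^2})$, with Euler's constant $\gamma_E$. So the two sides of the claim have the same $\theta$-derivative. Both equal $2s\ln\theta+o(1)$ as $\theta\to+\infty$, by \eqref{four} at $u=0$ and by $\ell(1+z)=z\ln z-z+\frac12\ln2\pi+o(1)$.
\end{proof}

We now complete the proof, assuming \eqref{box} at first. The duplication formula for $\Gamma$ gives
\[
S(p)\,(2t)^{2p}=-\Big(\frac t2\Big)^{2p}\,\frac{\rho_\nu\,\rho_\mu\,\rho_{-\mu}}{\rho_0\,\rho_{1/2}\,\rho_s\,\rho_{-s}}(p).
\]
Since $g$ is even, $\int g=-4\pi s$ and $g(0)=-2\pi\tan\pi s$, the right-hand side of \eqref{diff} equals
\begin{equation}\label{sumJ}
2s\ln\frac t2+J(\nu)+J(\mu)+J(-\mu)-\big[J(s)+J(-s)\big]-\Big[J(0)+J\big(\tfrac12\big)-\frac\pi2\tan\pi s\Big].
\end{equation}
By Proposition \ref{prop:J}, $J(\theta)=\partial_s\ln N(\theta,s)$ for fixed $\theta$, and the first bracket is $\ell(1+2s)-\ell(1-2s)=\frac12\partial_s\ln N(0,2s)$. For the second bracket we use the duplication formula and the functional equation of $G$, in the form
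\begin{equation}\label{dup}
N(0,2s)=2^{4s^2}\,\frac{N(0,s)^2\,N(\frac12,s)\,N(-\frac12,s)}{N(0,\frac12)^2},\qquad N\big(-\tfrac12,s\big)=\frac{\cos\pi s}{\pi}\,N\big(\tfrac12,s\big).
\end{equation}
They show that the second bracket is $\frac12\partial_s\ln N(0,2s)-4s\ln2$. Altogether \eqref{diff} becomes
\[
\frac{\partial}{\partial s}\ln\frac{D}{\det(I+B_s)}=2s\ln(2t)+\frac{\partial}{\partial s}\ln C(\nu,\mu,s).
\]
At $s=\mu$ we have $D=1$ and $C=1$. Integrating from there and using \eqref{free},
\[
D=C(\nu,\mu,s)\,(2t)^{s^2-\mu^2}\,\e^{\nu t+t^2/8}\det(I+B_s).
\]
By Proposition \ref{prop:B} this is \eqref{series} on the set \eqref{box}.

The set $\Omega$ is the complement of a locally finite union of complex hyperplanes, so it is connected. It contains \eqref{box}, which is an open subset of $\mathbb R^3$. Both sides of \eqref{series} are analytic on $\Omega$ by Propositions \ref{prop:whit} and \ref{prop:conv}. Hence they agree on all of $\Omega$.

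Finally, for fixed $(\nu,\mu)$ the exceptional values of $s$ are isolated, and $D$ is entire in $s$. Average \eqref{series} over a small circle around an exceptional value. The left-hand side gives the value of $D$ at the center. The right-hand side converges absolutely and uniformly on the circle, and the mean of each term is its constant Laurent coefficient. Theorem \ref{main} is proved.\qed

\section{Proofs of Proposition \ref{prop:link} and of the corollaries}\label{sec:4}

\begin{proof}[Proof of Proposition \ref{prop:link}]
Here primes denote $t$-derivatives, $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $L^2(1,\infty)$, and $Y$ is multiplication by $y$. All vectors and kernels below decay exponentially in $y$, so that $Y$ may be applied to them. Let $L$ be the operator with kernel $f(y_1)f(y_2)/(y_1+y_2)$, where $f^2=\lambda\e^{-ty}(y^2-1)^{-1/2}(\frac{y-1}{y+1})^\nu$. Then
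\begin{equation}\label{rank1}
YL+LY=f\otimes f,\qquad f'=-\tfrac12Yf,\qquad L'=-\tfrac12f\otimes f .
\end{equation}
Comparing traces of powers, we find $d_-(\lambda)=\det(I+L(Y+1))$, $d_+(\lambda)=\det(I+(Y-1)L)$ and $\mathcal T=\det(I+L(Y^2-1)L)$. Put
\[
\mathcal N:=\big(I+L(Y+1)\big)\big(I+(Y-1)L\big)=I+L(Y^2-1)L+f\otimes f,\qquad\omega:=\langle f,\mathcal N^{-1}f\rangle .
\]
The substitution $\lambda\mapsto-\lambda$ turns $\mathcal N$ into $\mathcal N-2f\otimes f$. Hence $\e^{-\psi}=1-2\omega$ and
\begin{equation}\label{Tcosh}
\mathcal T=(1-\omega)\det\mathcal N=\sqrt{D_+D_-}\,\cosh\frac\psi2 .
\end{equation}
Moreover, by \eqref{rank1},
\[
\Big(\ln\frac{d_-(\lambda)}{d_+(\lambda)}\Big)'=-\frac12\Big\langle f,\Big[(Y+1)\big(I+L(Y+1)\big)^{-1}-\big(I+(Y-1)L\big)^{-1}(Y-1)\Big]f\Big\rangle=\frac{\e^{-\psi}-1}2,
\]
because the square bracket equals $2\mathcal N^{-1}$. Add and subtract the same identity for $-\lambda$. With $q_\pm:=\ln(d_\pm(\lambda)/d_\pm(-\lambda))$, so that $q_++q_-=\psi$, we obtain
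\begin{equation}\label{ratio}
\Big(\ln\frac{D_-}{D_+}\Big)'=2\sinh^2\frac\psi2,\qquad q_+'-q_-'=\sinh\psi .
\end{equation}

Next we recall the proof of a standard identity for Hankel determinants. Let $f_\pm=(I\pm L)^{-1}f$ and $\alpha_\pm=\langle f,f_\pm\rangle$. Whenever these exist, \eqref{rank1} alone implies
\[
\big(\ln\det(I\pm L)\big)'=\mp\tfrac12\alpha_\pm,\qquad\alpha_\pm'=-\langle Yf,f_\pm\rangle\pm\tfrac12\alpha_\pm^2,\qquad
\alpha_+\alpha_-=\langle f_+,(YL+LY)f_-\rangle=\langle Yf,f_--f_+\rangle,
\]
and thus $(\ln\det(I-L^2))''=-\frac14(\alpha_++\alpha_-)^2$. The operators $\lambda L_\pm$ satisfy \eqref{rank1} with $f$ replaced by $f\sqrt{y\mp1}$, so $(\ln D_\pm)''=-(q_\pm')^2$. By \eqref{ratio} and \eqref{ode},
\[
\big(\ln D_+D_-\big)''=-\tfrac12\big(\psi'^2+\sinh^2\psi\big)=-H'.
\]
The functions $\ln D_\pm$, $(\ln D_\pm)'$ and $H$ decay exponentially at $+\infty$. Therefore $\ln(D_+D_-)=\int_t^\infty H$ and $\ln(D_-/D_+)=-2\int_t^\infty\sinh^2\frac\psi2$. Together with \eqref{Tcosh} and \eqref{tau} this proves \eqref{link}.
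\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The function $Z$ is even. From \eqref{rp}, \eqref{C} and $G(1+z)=\Gamma(z)G(z)$ we obtain
\begin{equation}\label{first}
r_{\frac12}=-\frac{\nu\mu^2}{2s^2},\qquad r_{\frac12\pm s}\,(2t)^{1\pm2s}=\frac{Z(s\pm1)}{Z(s)}=-\frac{t\,X(\pm s)}{2s^2},\qquad
X(s):=\frac{\Gamma^2(1-2s)}{\Gamma^2(2+2s)}\,\rho\big(\tfrac12+s\big)(2t)^{2s}.
\end{equation}
For $|\Re s|\le\frac12$, every $\mathscr I$ other than $\emptyset$, $\{\frac12\}$ and $\{\frac12\pm s\}$ has $\sum_{p\in\mathscr I}2\Re p\ge2-2|\Re s|$. By Proposition \ref{prop:conv}, this proves \eqref{as1} and \eqref{as2} on compact subsets of $\Omega$, even with $\epsilon=0$.

In the strip $|\Re s|<\frac12$, the explicit part of \eqref{as1} is even in $s$, and analytic apart from a pole of order at most two at $s=0$. For generic $(\nu,\mu)$ we have $X(0)=-\nu\mu^2$, so the coefficient of $s^{-2}$ vanishes by \eqref{first}. By continuity it vanishes for all $(\nu,\mu)$. In the strip $0<\Re s<1$, the function $Z(s)+Z(1-s)$ is analytic apart from an at most simple pole at $s=\frac12$. The symmetry $s\mapsto1-s$ excludes this pole. Thus both remainders are analytic in $s$.

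Near an exceptional point $(\nu_0,\mu_0,s_0)$, take a small circle $|s-s_0|=\delta$ which contains no exceptional values for $(\nu,\mu)$ close to $(\nu_0,\mu_0)$. On this circle the series argument above gives the estimate claimed at the center, with a loss of $\mathcal O(\delta)$ in the exponent. The maximum principle extends it to the disc. Choosing $\delta$ small in terms of $\epsilon$ and using compactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T}]
For $\mu=\frac12$ and $\gamma=-\lambda^2$, relation \eqref{gamma} reads $\pi^2\lambda^2=\cos^2\pi s$. By \eqref{dup} and $N(0,\frac12)=2^{1/12}\e^{3\zeta'(-1)}$ we have $2^{s^2-1/4}C(\nu,\frac12,s)=\mathcal A$. For $|\Re s|<\frac12$ and $\Re\nu>-\frac12$, this constant does not vanish and $X$ is analytic. So \eqref{as1} and \eqref{first} give
\begin{equation}\label{Tsecond}
\mathcal T=\mathcal A\,t^{s^2-\frac14}\left[1+\nu t-t\,\frac{X(s)+X(-s)-2X(0)}{2s^2}+\mathcal O\big(t^{2-2|\Re s|-\epsilon}\big)\right],
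\end{equation}
which contains the first claim. The second is \eqref{as2} at $s=\frac12+\im\kappa$.
\end{proof}

\begin{rem}
At the Ising point $\nu=s=0$ one finds $X''(0)=\ln\frac t8+\gamma_E$. The bracket in \eqref{Tsecond} then starts with $1-\frac t2(\ln\frac t8+\gamma_E)$, in agreement with \cite{WMTB}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
Suppose $s+\nu\ge0$ and put $a=-s-\frac12\in(-1,0)$. Then $\nu\pm\frac12\ge a$, so that
\[
0\le L_\pm(y,y')\le\frac{\e^{-t}}{y+y'}\Big(\frac{y-1}{y+1}\cdot\frac{y'-1}{y'+1}\Big)^{a/2},\qquad\text{while}\qquad
\int_1^\infty\frac{(y'-1)^a}{y+y'}\,\d y'=\frac{\pi\,(y+1)^a}{\cos\pi s}.
\]
Schur's test with the function $(y^2-1)^{a/2}$ yields $\lambda\|L_\pm\|\le\e^{-t}<1$. Hence $D_\pm>0$ and $\psi$ is smooth for all $t>0$.

For $D_\pm$, relation \eqref{gamma} is solved by $s_0=\frac12-s\in(0,\frac12]$. Write $C_\pm(\cdot)=C(\nu\pm\frac12,0,\cdot)$. The function $C_+$ is positive on $(0,\frac12)$ and has a simple pole at $\frac12$, and \eqref{C} gives $C_-(s_0)=\Xi\,C_+(s_0)$ as meromorphic functions of $s$. If $s>0$, then \eqref{as2} shows that $D_-/D_+\to\Xi$ as $t\downarrow0$. If $s=0$, it shows that
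\[
D_\pm=(2t)^{\frac14}\big(2\ln(2t)\Res_{1/2}C_\pm+\mathcal O(1)\big),
\]
and again $D_-/D_+\to\Xi$. For $s+\nu>0$, the asymptotics of Theorem \ref{thm:BW} now follow from \eqref{link} and Corollary \ref{cor:T}.

For $s+\nu<0$ we have $\Xi<0$, so $D_+D_-$ has a zero on $(0,\infty)$. Since $d_\pm(\lambda)\ge1$, the function $\psi$ blows up at the last such zero.

For $\nu=-s<0$ we have $C_-(s_0)=0$, and the second term in \eqref{as2} is the leading one for $D_-$. Thus
\[
\frac{D_-}{D_+}\sim\frac{C_-(\frac12+s)}{C_+(\frac12-s)}\,(2t)^{2s}=\frac{\Gamma^2(\frac12+s)}{\Gamma(2s)\Gamma(1+2s)}\,(2t)^{2s}=\frac{2^{1-2s}\pi}{\Gamma(s)\Gamma(1+s)}\,t^{2s}.
\]
Since $s^2+\nu s=0$, the last claim follows from \eqref{link} and Corollary \ref{cor:T}.
\end{proof}

\end{document}
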